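# Exact Melting of Three Dimensional Mott Insulators into Atom Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hard-core bosons prepared in a perfect three-dimensional Mott insulator can condense at nonzero momentum under exact, isolated, time-independent dynamics. The lattice has only nearest-neighbor hopping, with explicit amplitudes that vary from layer to layer. In the limit of a large cross section, a slab with any even number of layers first melts into a condensate of finite density. It then empties into a beam of adjustable momentum. The condensate fraction of the beam converges to a number between 0.896 and 0.907, independent of the thickness of the slab. It approaches one if a large but nonextensive number of coherent holes is placed in the surface layer. No mean-field approximation is assumed.

---

What distinguishes a laser from a lamp is that most of its quanta share a single mode. Atom lasers inherit this property from a Bose-Einstein condensate prepared in advance [1]. A more ambitious possibility is to let the coherence arise by itself, in an isolated gas that has none to begin with.

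Hen and Rigol [2] proposed that this happens when a three-dimensional (3D) Mott insulator of hard-core bosons (HCBs) melts. Using a Gutzwiller approximation, they found condensates at momenta $\cos q=-\eta$, where $\eta=(t_y+t_z)/t_x$, with occupations linear in the particle number $N$. The same approximation was later applied to soft-core bosons [3]. Exact results have been weaker. In one dimension the leading occupation grows only as $\sqrt N$ [4], and this quasicondensation has been observed [5]. Matrix-product simulations in two dimensions and on ladders found that most candidate occupations saturate, and left the existence of a true condensate open [6]. Rigorous work on condensate formation has treated other settings, such as kinetic equations and bosons coupled to radiation [7].

In this Letter, we prove that true condensation occurs for the Hamiltonian of Ref. [2], with a suitable layer-dependent choice of its parameters. We draw on two known ideas. The first is Dicke superradiance [8], whose matter-wave version was proposed for atoms that each couple directly to free modes [9] and has been explored experimentally [10]. The second is that spin helices are exact eigenstates when their currents obey Kirchhoff's rule [11]. Our new ingredient is to violate that rule by the same amount on every site. A thick insulator, in contact with the outside only through its surface, then radiates as a single spin.

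We consider HCBs on sites $(j,\mathbf r)$, where $j\ge1$ labels the layers along $\hat x$ and $\mathbf r$ runs over a periodic square of $M=L_\perp^2$ sites. The Hamiltonian is

$$
H=-\sum_{\langle ii'\rangle}t_{ii'}\,(a_i^\dagger a_{i'}+a_{i'}^\dagger a_i)-\sum_i\mu_i n_i,\qquad a_i^2=0. \tag{1}
$$

The condensate fraction is the largest eigenvalue of $\rho_{ii'}=\langle a_i^\dagger a_{i'}\rangle$ divided by $N$.

Locality restricts what can be expected. Starting from a product state, connected correlations at distance $R$ are at most $Ce^{-(R-c\,t_{\max}\tau)/c'}$ at time $\tau$, where $t_{\max}$ is the largest hopping [12]. For a Fock state $\langle a_i\rangle=0$, so summing a row of $\rho$ bounds all its eigenvalues by $C(1+t_{\max}\tau)^3$. At any fixed time, a perfect Mott slab in the uniform lattice of Ref. [2] therefore has condensate fraction $O(L_\perp^{-2})$. Fast condensation requires hopping amplitudes that grow with $L_\perp$.

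Our lattice has three parts.

* The **slab** consists of layers $1,\dots,W$, with $W\geq 2$ even. The hopping between layers $j$ and $j+1$ equals $j$, which sets the unit of energy ($\hbar=1$). The slab has no transverse hopping and no potential.
* The **guide** consists of the layers $j>W$, with uniform hoppings $t_x$ and $t_y=t_z=t_\perp$. Its potential is $\mu_i=\mu$, except in its first layer, where $\mu_i=\mu+t_x\cos q$. Here $q\in(0,\pi)$ is chosen freely, and $\mu$ is fixed by
$$
\cos q=-\eta-\frac{\mu}{2t_x},\qquad \eta=\frac{2t_\perp}{t_x}. \tag{2}
$$
* The **interface** hopping, between layers $W$ and $W+1$, is $t_0=(Wt_x\sin q)^{1/2}$.

At $\tau=0$ the guide is empty and the slab is in the state $A^p|\text{Mott}\rangle$, normalized, where $A=\sum_{\mathbf r}a_{W,\mathbf r}$. The case $p=0$ is the perfect insulator. In general there are $p$ holes of zero transverse momentum in the surface layer, and $N=WM-p$.

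The outcome is described by a time $T\simeq\frac12\ln M$ and a random number $\xi$, defined by

$$
Te^{T}=S_W\sqrt{M/W},\qquad S_W=1+\tfrac13+\dots+\tfrac1{W-1},\qquad \xi=\frac1{\sqrt W}\sum_{j=1}^W(-1)^jz_j .
$$

The $z_j$ are independent complex variables, with densities proportional to $e^{-|z|^2}$ for $j<W$ and to $|z|^{2p}e^{-|z|^2}$ for $j=W$. We write $\mathbb E$ for the average over them, and set $\phi_\xi(u)=2^{-1/2}\operatorname{sech}(u+\ln|\xi|)$.

**Theorem.** *Fix $W$, $q$ and $p$. Let $L_\perp\to\infty$ with $t_x\ge M^{40}$ and $t_\perp\ge t_x^3$. The exact evolution under Eq. (1) has the following properties.*

*(i) At time $\tau=T+u$, for any fixed real $u$, the slab is a condensate of finite density at momentum $(\pi/2,0,0)$. For $j,j'\le W$ and $\mathbf r\ne\mathbf r'$,*

$$
\langle n_{j,\mathbf r}\rangle\to\mathbb E\,\frac1{1+|\xi|^2e^{2u}},\qquad
\langle a^\dagger_{j,\mathbf r}a_{j',\mathbf r'}\rangle\to \frac{i^{\,j'-j}}2\,\mathbb E\,\phi_\xi(u)^2 .
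$$

*(ii) At time $\tau=2T$, all but $o(N)$ atoms are in the guide, with momenta within any fixed distance of $(q,0,0)$.*

*(iii) At that time, the condensate fraction converges to the largest eigenvalue $\lambda_p$ of the kernel $\mathbb E[\phi_\xi(u)\phi_\xi(u')]$ on $L^2(\mathbb R)$. For the perfect insulator, $\lambda_0$ is independent of $W$ and $q$, and*

$$
0.896<\frac{\pi(\pi-2)}4\le\lambda_0\le\frac{\pi}{\sqrt{12}}<0.907. \tag{3}
$$

*Moreover, $\lambda_p\to1$ as $p\to\infty$.*

We now describe the mechanism. The error estimates that complete the proof are in the supplementary material.

A large $t_\perp$ confines the guide to its lowest transverse mode, so it couples to the slab only through $A$. Equation (2) states that the guide mode at momentum $q$ has zero energy, as does the insulator. In the slab, set $a_{j,\mathbf r}=i^{\,j-W}b_{j,\mathbf r}$. Each column, meaning the $W$ sites at fixed $\mathbf r$, then has the generator

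$$
K=-iH_{\rm column}=\sum_{j=1}^{W-1}j\,(b_{j+1}^\dagger b_j-b_j^\dagger b_{j+1}).
$$

We prove below that the state $\varrho$ of the slab asymptotically obeys

$$
\dot\varrho=\mathcal L\varrho\equiv[\hat K,\varrho]+B\varrho B^\dagger-\tfrac12\{B^\dagger B,\varrho\},\qquad B=\sqrt{2W/M}\,A, \tag{4}
$$

where a hat denotes the sum over columns. We also prove that the large-$M$ dynamics is governed by a nonlinear equation for the full quantum state $\psi$ of one column:

$$
\dot\psi=\big[K+W(\bar\alpha\,b_W-\alpha\,b_W^\dagger)\big]\psi,\qquad\alpha=\langle b_W\rangle_\psi. \tag{5}
$$

Equation (5) has an exact solution that runs from the full column to the empty one. Take $\psi_\zeta\propto\bigotimes_j(|1\rangle+\zeta|0\rangle)$. Its amplitudes depend only on the particle number $\mathcal N=\sum_jn_j$, so

$$
K\psi_\zeta=\sum_{j<W}j\,(n_{j+1}-n_j)\,\psi_\zeta=(Wn_W-\mathcal N)\,\psi_\zeta .
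$$

We also have $\alpha=\bar\zeta/(1+|\zeta|^2)$, $b_W\psi_\zeta=\zeta^{-1}(1-n_W)\psi_\zeta$ and $b_W^\dagger\psi_\zeta=\zeta n_W\psi_\zeta$. Hence

$$
W(\bar\alpha\,b_W-\alpha\,b_W^\dagger)\,\psi_\zeta=\Big(\frac W{1+|\zeta|^2}-Wn_W\Big)\psi_\zeta .
$$

The terms in $n_W$ cancel. What remains is $-\mathcal N$ plus a scalar, which gives

$$
\dot\zeta=\zeta. \tag{6}
$$

All the layers thus drain together, and they remain phase locked.

The perfect insulator must still find this trajectory from its own quantum fluctuations. Let $F$ be the full column, and linearize Eq. (5) with $\psi=F+\sum_jy_jb_jF$. This gives $\dot y=\Gamma y$, where

$$
(\Gamma y)_j=j\,y_{j+1}-(j-1)\,y_{j-1},\qquad y_{W+1}\equiv y_W .
$$

Put $\tilde y=e^{-\tau}y$ and $w_j=j(\tilde y_{j+1}-\tilde y_j)$, so that $w_0=w_W=0$. Then

$$
\dot{\tilde y}_j=w_j+w_{j-1},\qquad \dot w_j=j\,(w_{j+1}-w_{j-1})\quad(0<j<W).
$$

The generator of the second equation is skew-adjoint for the norm $\sum_j|w_j|^2/j$. For even $W$ it has exactly one zero mode, equal to $1$ on odd sites and $0$ on even sites. The coefficient of this mode is $S_W^{-1}\sum_j(-1)^j\tilde y_j$, and the mode makes all the $\tilde y_j$ grow at the same constant rate. The other modes oscillate and have bounded time integrals. Therefore, for all real $\tau$,

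$$
e^{\tau\Gamma}y=e^{\tau}\Big[\frac{\tau}{S_W}\sum_j(-1)^jy_j\,\mathbf 1+O(|y|)\Big],\qquad\mathbf 1=(1,\dots,1). \tag{7}
$$

Every mode has the same exponential growth rate, but a Jordan block gives the uniform one an extra factor $\tau$. Fluctuations of size $M^{-1/2}$ reach order one at time $T$, by which point they are aligned with Eq. (6). Only the amplitude $\xi$ remains random.

The beam is consequently a hyperbolic-secant pulse with a random delay, as in ordinary Dicke superradiance [8]. For that problem, Lemberger and Mølmer found about 90% of the photons in one mode, using numerics and an analytical approximation [13]. Equation (3) bounds the same constant rigorously. The holes sharpen the distribution of the delay, which is why $\lambda_p\to1$.

The scope of the theorem should be kept in mind. The lattice is engineered, and its hopping ratios are large powers of $L_\perp$ that we have not optimized. The thickness is fixed, although a diagonal argument lets it grow slowly with $L_\perp$. The selection in Eq. (7) has corrections of order $1/\ln M$, so we make no claim about present experimental sizes. The condensate in the slab is dense, but the emitted beam is dilute. Whether a uniform lattice can condense at times of order $L_\perp$ or longer remains open.

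In summary, an isolated 3D gas of HCBs with static nearest-neighbor hopping can evolve from a Fock state into a true condensate. Macroscopic occupation, its linear growth with the thickness of the insulator, and control of the momentum were mean-field predictions of Ref. [2]. In the present lattice all three hold for the exact dynamics, and more than 89% of all the atoms end up in a single traveling mode.

---

# Supplementary material

Constants $C$ depend only on $W$, $q$, $p$ and on any test functions involved. The symbol $o(1)$ refers to $M\to\infty$. For normalized $N$-particle states we use $\|\rho_\Psi-\rho_\Xi\|_1\le2N\|\Psi-\Xi\|$.

## Reduction to a single transverse mode

The first step is a standard projection onto a Zeno subspace [14]. Write $H=t_\perp D+V$, with

$$
D=\sum_{j>W}\sum_{\langle\mathbf r\mathbf r'\rangle}(a_{j,\mathbf r}-a_{j,\mathbf r'})^\dagger(a_{j,\mathbf r}-a_{j,\mathbf r'}).
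$$

By Eq. (2), $V$ contains no term of order $t_\perp$. In the $N$-particle sector, $\|V\|\le CMt_x$.

In one layer, $D$ is the free-boson Laplacian compressed to wave functions that vanish when two atoms coincide. The free Laplacian has gap $4\sin^2(\pi/L_\perp)\ge16/M$ above the constant function. A normalized hard-core function of two or more atoms has squared overlap at most $1-1/M$ with the normalized constant. The kernel of $D$ in a layer is therefore spanned by the vacuum and the uniform one-atom state, and the gap is at least $16/M^2$.

Let $P$ project onto $\ker D$, and put $J=(t_\perp D)^{-1}(1-P)VP$. Then

$$
H(P-J)-(P-J)PVP=JVP-VJ,\qquad\|J\|\le\frac{M^2\|V\|}{16t_\perp}.
$$

For $\tau\le2T$, Duhamel's formula gives

$$
\|(e^{-i\tau H}-e^{-i\tau PVP})P\|\le2\|J\|(1+\tau\|V\|)\le CTM^4t_x^2/t_\perp=o(1).
$$

The initial state lies in the range of $P$, so we may evolve it with

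$$
PVP=i\hat K+t_x\sum_{m,m'\ge1}h_{mm'}\sigma_m^\dagger\sigma_{m'}-\gamma(\sigma_1^\dagger A+A^\dagger\sigma_1),\qquad\gamma^2=\frac{Wt_x\sin q}M .
$$

Here $\sigma_m$ is the hard-core operator for the uniform mode of layer $W+m$. The matrix $h$ has nearest-neighbor entries $-1$. Its diagonal entries are $\cos q$ at $m=1$ and $2\cos q$ elsewhere.

## Emission into the guide

Fix an observation time $\tau_f\in[1,2T]$. Divide $[0,\tau_f]$ into bins $(\tau_{n-1},\tau_n]$ of equal length $\delta\in[\frac12M^{-4},M^{-4}]$.

For each bin, choose a smooth function $F_n\geq0$ supported in its interior, with $\int F_n^2=1$. Take it constant apart from ramps of width $\delta^2$ at the two ends. Then

$$
\int F_n=\sqrt\delta\,(1+O(\delta)),\qquad \|F_n''''\|_1\le C\delta^{-7}.
$$

With $v=2t_x\sin q$, let $e_n(m)$ be the normalized vector proportional to $v^{-1/2}e^{iqm}F_n(\tau_f-m/v)$. These vectors have disjoint supports, and later bins lie closer to the slab.

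**Lemma 1.** *Let $\varrho(\tau)$ solve Eq. (4). At time $\tau_f$, the reduced state of the slab is within $o(1)$ of $\varrho(\tau_f)$ in trace norm. Up to $o(N)$ in trace norm, the guide block of $\rho$ is supported on the modes $e_n$. In that basis it is a positive matrix $\delta\,G_{nn'}$ with*

$$
G_{nn'}=\operatorname{tr}\big[B^\dagger e^{(\tau_n-\tau_{n'})\mathcal L}\big(B\varrho(\tau_{n'})\big)\big]+o(M), \tag{8}
$$

*uniformly for $n\ge n'$.*

This is a weak-coupling limit in time-bin form [15]. We give a proof because the guide is interacting and $N$ diverges.

*Proof.* **Propagator.** With $\epsilon_k=2\cos q-2\cos k$,

$$
U_s(m)\equiv\langle m|e^{-ish}|1\rangle=\frac1{\pi i}\int_{-\pi}^\pi\frac{\sin k\;e^{ik(m-1)-is\epsilon_k}}{e^{-ik}-\cos q}\,dk. \tag{9}
$$

Indeed, the integral equals $\delta_{m1}$ at $s=0$ for $m\geq1$, and it solves the bulk equation. It also satisfies $U_s(0)=\cos q\,U_s(1)$, which is the boundary condition for $h$.

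The integrand vanishes at the stationary points $k=0,\pi$, so $|U_s(1)|\le C(1+s)^{-3/2}$ for $s\geq0$. The outgoing solution of $-hf=|1\rangle$ is $f(m)=e^{iq(m-1)}/(i\sin q)$. Therefore

$$
\int_0^\infty U_s(1)\,ds=if(1)=\frac1{\sin q}. \tag{10}
$$

The potential in the first guide layer was chosen to make this number real.

Set $\chi_\tau=U_{t_x(\tau_f-\tau)}$. To evaluate $\langle e_n|\chi_\tau\rangle$, insert Eq. (9), apply Poisson summation in $m$, and substitute $\kappa=v(k-q)$. We use three facts:

* the Fourier transform of $F_n$ is at most $C\delta^{-7}(1+|\kappa|)^{-4}$;
* $\sin k\,e^{-ik}/(e^{-ik}-\cos q)=ie^{-iq}+O(|\kappa|/v)$;
* $t_x\epsilon_k=\kappa+O(\kappa^2/v)$.

Fourier inversion, together with $4\gamma^2/v=2W/M$, gives

$$
\gamma\langle e_n|\chi_\tau\rangle=\sqrt{2W/M}\,\big[e^{-iq}F_n(\tau)+O(\varepsilon)\big],\qquad\varepsilon=\frac{T\delta^{-7}}{t_x}\le CTM^{-12}. \tag{11}
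$$

**Reabsorption.** Let $N_S$ be the number of atoms in the slab, and define

$$
c_m=(-1)^{N_S}\sigma_m\prod_{m'<m}(1-2\sigma^\dagger_{m'}\sigma_{m'}),\qquad\tilde A=(-1)^{N_S}A .
$$

The $c_m$ are fermions that anticommute with $\tilde A$, and the guide Hamiltonian is quadratic in them. Pass to the interaction picture for the guide, chosen to agree with the Schrödinger picture at $\tau_f$. Then

$$
\dot\Psi=\big[\hat K+i\gamma\,c^\dagger(\chi_\tau)\tilde A+i\gamma\,\tilde A^\dagger c(\chi_\tau)\big]\Psi .
$$

The generator has norm at most $C\sqrt{Mt_x}$. Call its unitary propagator $\mathcal U(\tau,s)$. Differentiating $\mathcal U(\tau,s)c(f)\Psi(s)$ in $s$, and using that the guide is initially empty, we obtain

$$
c(f)\Psi(\tau)=i\gamma\int_0^\tau\langle f|\chi_s\rangle\,\mathcal U(\tau,s)\tilde A\Psi(s)\,ds. \tag{12}
$$

Take $f=\chi_\tau$, for which $\langle\chi_\tau|\chi_s\rangle=U_{t_x(\tau-s)}(1)$. Since $\|A\|\le M$,

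$$
\|\mathcal U(\tau,s)\tilde A\Psi(s)-\tilde A\Psi(\tau)\|\le CM\min\{1,\sqrt{Mt_x}\,(\tau-s)\}.
$$

Equation (10) and the decay of $U_s(1)$ then yield

$$
\dot\Psi=Z\Psi+i\gamma\,c^\dagger(\chi_\tau)\tilde A\Psi+R,\qquad Z=\hat K-\tfrac12B^\dagger B, \tag{13}
$$

where

$$
\|R(\tau)\|\le CM\big[(M/t_x)^{1/4}+(1+t_x\tau)^{-1/2}\big].
$$

In particular, $\int_0^{\tau_f}\|R\|\,d\tau=o(1)$.

**Time bins.** Let $\Pi_n$ project onto the states in which only the fermion modes $e_1,\dots,e_n$ may be occupied. Equations (11) and (12) show that

$$
\|(\Pi_n-\Pi_{n-1})\Psi(\tau_{n-1})\|\le\|c(e_n)\Psi(\tau_{n-1})\|\le CT\sqrt M\,\varepsilon .
$$

During bin $n$, apply $\Pi_n$ to Eq. (13). This replaces $\chi_\tau$ by its projection onto $e_1,\dots,e_n$. By Eq. (11), $\Pi_n\Psi$ evolves with the generator

$$
Z+ie^{-iq}F_n(\tau)\sqrt{2W/M}\;c^\dagger(e_n)\tilde A,
$$

up to a source of norm at most $\|R\|+C\sqrt{MT/\delta}\,\varepsilon$.

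We have $\|Z\|\le CM$, $\|B\|\le C\sqrt M$ and $c^\dagger(e_n)^2=0$. Moreover, $c^\dagger(e_n)\tilde A=\sigma^\dagger(e_n)A$ on the range of $\Pi_{n-1}$, because all earlier atoms lie farther from the slab. On that range, the Dyson series across the bin therefore equals

$$
X_n=1+\delta Z+ie^{-iq}\sqrt\delta\,\sigma^\dagger(e_n)B
$$

up to $O((M\delta)^{3/2})$. Since $Z+Z^\dagger=-B^\dagger B$, we also have $X_n^\dagger X_n=1+O(M^2\delta^2)$ there.

There are at most $2T/\delta$ bins, and $TM^2\delta=o(1)$. Products of the $X_n$ are thus isometries up to $o(1)$, and the errors simply add. Their sum is at most

$$
C\Big[TM^{3/2}\delta^{1/2}+T^2\sqrt M\,\varepsilon/\delta+\int_0^{\tau_f}\|R\|\,d\tau\Big]=o(1).
$$

Hence the projection of $\Psi(\tau_f)$ by the last $\Pi_n$ is within $o(1)$ of $\Xi=\cdots X_2X_1\Psi(0)$. Since $\|\Xi\|\to1$, so is $\Psi(\tau_f)$ itself.

**Correlations.** In $\Xi$, each spatial block of the guide is either empty or holds one boson in the mode $e_n$. Tracing out one block applies the map

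$$
\varrho\mapsto(1+\delta Z)\varrho(1+\delta Z)^\dagger+\delta B\varrho B^\dagger=e^{\delta\mathcal L}\varrho+O(M^2\delta^2)\|\varrho\|_1 .
$$

This proves the statement about the slab. To compute the one-particle matrix element between blocks $n>n'$, replace this map in bin $n'$ by

$$
\varrho\mapsto\sqrt\delta\,B\varrho(1+\delta Z)^\dagger,
$$

and in bin $n$ by

$$
\varrho\mapsto\sqrt\delta\,(1+\delta Z)\varrho B^\dagger .
$$

For $n=n'$, use $\varrho\mapsto\delta B\varrho B^\dagger$. This gives Eq. (8), with error $O(TM^3\delta)=o(M)$. ∎

## Exact vs mean-field evolution at the melting time

Since $T$ diverges, a mean-field limit at fixed times is not sufficient. We instead follow the Husimi measure, a familiar tool for collective spins [16], up to time $T$.

Let $d=2^W$. The state $\varrho$ stays in the symmetric subspace of $(\mathbb C^d)^{\otimes M}$. For a function $f$ on the projective space of column states, define

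$$
Q[f]=\text{const}\int f(\psi)\,|\psi\rangle\langle\psi|^{\otimes M}\,d\psi,\qquad Q[1]=1,
$$

where $d\psi$ is the unitarily invariant measure. Then $\|Q[f]\|\le\sup|f|$, and $\nu_\tau(f)=\operatorname{tr}(\varrho(\tau)Q[f])$ defines a probability measure.

**Lemma 2.** *For every real $u$, the measure $\nu_{T+u}$ converges weakly to the law of $\psi_\zeta$ with $\zeta=\xi e^u$.*

*Proof.* **Equation of motion.** Extend $f$ to a scale-invariant function on $\mathbb C^d\setminus\{0\}$, and write $Q[f]$ as an integral with weight $e^{-|\psi|^2}$. For a traceless operator $X$, let $\partial_X=(X\psi)\cdot\partial/\partial\psi$, and let $\bar\partial_X$ be its complex conjugate. Integration by parts, followed by the radial integral, gives

$$
\hat XQ[f]=Q\big[(M+d)\langle X\rangle f-\partial_Xf\big],\qquad
Q[f]\hat X=Q\big[(M+d)\langle X\rangle f-\bar\partial_{X^\dagger}f\big]. \tag{14}
$$

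The adjoint generator is

$$
\mathcal L^*O=[O,\hat K]+\frac WM\big(A^\dagger[O,A]+[A^\dagger,O]A\big).
$$

Write $b=b_W$. For real $f$, Eq. (14) gives the exact identity

$$
\mathcal L^*Q[f]=Q\Big[\mathcal Vf+\frac1M\mathcal Rf\Big],\qquad
\mathcal Rf=W(d\,\bar\alpha-\partial_{b^\dagger})(\partial_b-\bar\partial_{b^\dagger})f+\text{c.c.}, \tag{15}
$$

where $\mathcal V$ is the derivative along the flow $\Phi_s$ of Eq. (5). The semigroup $e^{s\mathcal L^*}$ contracts the operator norm. Duhamel's formula therefore shows that, for smooth $f$ and bounded $s\ge0$,

$$
\|e^{s\mathcal L^*}Q[f]-Q[f\circ\Phi_s]\|\le C/M. \tag{16}
$$

Use the chart $\psi\propto F+x$, with $x\perp F$. Both $\alpha$ and the vector field $\partial_{b^\dagger}$ vanish at $x=0$, because $b^\dagger F=0$. On bounded sets of the chart, it follows that

$$
|\mathcal Rf|\le C|x|\,\|f\|_{C^2}. \tag{17}
$$

**Rescaling.** Split $x=(x',x'')$ into the part with one hole and the part with more holes. Equation (5) reads $\dot x=(\Gamma x',Kx'')+O(|x|^2)$. Put

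$$
s=T-\tau,\qquad Y=(Y',Y'')=\Lambda_sx\equiv(e^{s\Gamma}x',\,e^sx'').
$$

By Eq. (7), $\|\Lambda_s^{\pm1}\|\le C(1+s)e^{\pm s}$ for $s\ge0$. Along the flow,

$$
\dot Y=\big(0,(K-1)Y''\big)+E(Y,s),\qquad|E|+|\nabla_YE|\le C(1+s)^3e^{-s}, \tag{18}
$$

uniformly on bounded sets of $Y$.

The initial measure has density proportional to $|x_W|^{2p}(1+|x|^2)^{-M-d}$, where $x_W$ is the component along $b_WF$. Hence $\sqrt M\,x'$ converges in law to $(z_1,\dots,z_W)$, and $\sqrt M\,x''$ converges to a Gaussian. By Eq. (7) and the definition of $T$, the initial law of $Y$ converges to that of $(\xi\mathbf 1,0)$.

**Transport.** Take $\varphi(Y)=\varphi_1(Y')\varphi_2(|Y''|^2)$. Both factors are smooth, nonnegative and compactly supported, and $\varphi_2$ is nonincreasing. Since $K$ is anti-Hermitian, the linear term in Eq. (18) can only increase $\varphi$.

On the support of $\varphi\circ\Lambda_s$ we have $|x|\le C(1+s)e^{-s}$. Also, $\|\varphi\circ\Lambda_s\|_{C^2}\le C(1+s)^2e^{2s}$. Equations (15), (17) and (18) give

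$$
\frac d{d\tau}\nu_\tau(\varphi\circ\Lambda_s)\ge-C(1+s)^3\big(e^{-s}+e^s/M\big).
$$

Integrate from $s=T$ down to a fixed $s=s_0$. Since $T^3e^T/M\to0$,

$$
\liminf_{M\to\infty}\nu_{T-s_0}(\varphi\circ\Lambda_{s_0})\ge\mathbb E\,\varphi(\xi\mathbf 1,0)-C(1+s_0)^3e^{-s_0}. \tag{19}
$$

By compactness, every sequence of sizes has a subsequence along which $\nu_{T-s}$ converges, for all integers $s\ge0$, to a probability measure $\omega_s$. By Eq. (16), $\omega_0$ is the image of $\omega_s$ under $\Phi_s$.

In Eq. (19), $\varphi_1$ is arbitrary and $\varphi_2$ can be supported arbitrarily close to zero. These lower bounds account for the whole unit mass. The law of $Y=\Lambda_sx$ under $\omega_s$ therefore converges to that of $(\xi\mathbf 1,0)$ as $s\to\infty$.

The exact solution $\psi_\zeta$ with $\zeta=\xi e^{-s}$ has $Y=(\xi\mathbf 1,O(e^{-s}))$. In Eq. (18), the linear part is a contraction and the Lipschitz constant of $E$ is integrable in $s$. By Grönwall's inequality, a solution that starts close to this one stays close down to $s=0$. The bound is uniform in the starting value of $s$ and for $\xi$ in bounded sets.

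Letting the starting value tend to infinity shows that $\omega_0$ is the law of $\psi_\xi$. The same argument, stopped at $s>0$, identifies $\omega_s$. The limits do not depend on the subsequence, and Eqs. (6) and (16) extend the result to every real $u$. ∎

## Condensate fractions

We now prove the theorem. By permutation symmetry and Eq. (14), one- and two-column expectation values in $\varrho$ equal the corresponding averages over $\nu_\tau$, up to $O(1/M)$. In the state $\psi_\zeta$ with $\zeta=\xi e^u$, every site has

$$
\langle n_j\rangle=\frac1{1+|\xi|^2e^{2u}},\qquad\langle b_j\rangle=\frac{\bar\xi}{|\xi|}\,\frac{\phi_\xi(u)}{\sqrt2}.
$$

Lemma 1 with $\tau_f=T+u$, together with Lemma 2, gives (i).

Next take $\tau_f=2T$. Equation (14) gives $A=(M+d)Q[\alpha]$. Using Eqs. (14) and (16) and Lemma 2, we find

$$
\frac1N\operatorname{tr}\big[B^\dagger e^{(u-u')\mathcal L}\big(B\varrho(T+u')\big)\big]\to\mathbb E[\phi_\xi(u)\phi_\xi(u')]\equiv\mathcal C(u,u'),
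$$

locally uniformly for $u\ge u'$.

Identify $e_n$ with the normalized indicator function of bin $n$, in the variable $u=\tau-T$. By Lemma 1, the guide block of $\rho/N$ becomes a positive operator on $L^2(\mathbb R)$, of trace at most $1+o(1)$, that converges weakly to $\mathcal C$. Since $\|\phi_\xi\|=1$, we have $\operatorname{tr}\mathcal C=1$. The traces therefore converge to one, and only $o(N)$ atoms remain in the slab.

Positive operators that converge weakly, with traces converging to the trace of the limit, converge in trace norm [17]. The slab block of $\rho/N$ tends to zero in trace norm, and by positivity so do the mixed blocks. The condensate fraction thus converges to the largest eigenvalue $\lambda_p$ of $\mathcal C$.

In trace norm, $\mathcal C$ can be approximated by finite-rank operators built from smooth, compactly supported envelopes $g(u)$. Up to $o(1)$ in norm, each envelope corresponds to the transversely uniform orbital

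$$
(Mv)^{-1/2}e^{iqm}g(T-m/v).
$$

This orbital is concentrated at momentum $(q,0,0)$, with width $O(1/v)$. This proves (ii).

It remains to bound $\lambda_p$. Let $\xi'$ be an independent copy of $\xi$, and let $\Delta=\ln|\xi/\xi'|$. An elementary integral gives $\langle\phi_\xi|\phi_{\xi'}\rangle=\Delta/\sinh\Delta$. For the trial function $f=\mathbb E\,\phi_\xi$, Jensen's inequality gives

$$
\langle f|\mathcal C|f\rangle=\mathbb E\,\langle f|\phi_\xi\rangle^2\ge\|f\|^4 .
$$

Combining this with $\lambda_p^2\le\operatorname{tr}\mathcal C^2$, we obtain

$$
\mathbb E\frac\Delta{\sinh\Delta}\le\lambda_p\le\Big(\mathbb E\frac{\Delta^2}{\sinh^2\Delta}\Big)^{1/2}.
$$

For $p=0$, $\xi$ is a standard complex Gaussian for every $W$. Then $|\xi|^2$ is exponentially distributed, and $\Delta$ has density $\frac12\operatorname{sech}^2\Delta$. The two averages are

$$
\int_0^\infty\Delta\Big(\frac1{\sinh\Delta}-\frac{\sinh\Delta}{\cosh^2\Delta}\Big)d\Delta=\frac{\pi^2}4-\frac\pi2,
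\qquad
\int_0^\infty\frac{4\Delta^2\,d\Delta}{\sinh^22\Delta}=\frac{\pi^2}{12},
$$

which give Eq. (3).

For general $p$, $|z_W|^2$ has a Gamma distribution with shape $p+1$. As $p\to\infty$, $W|\xi|^2/p\to1$ in probability, so $\Delta\to0$ in probability. The lower bound then tends to one, which completes the proof of (iii). ∎
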